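\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{{\langle #1\rangle}}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\join}{\vee}
\newcommand{\bigjoin}{\bigvee}
\newcommand{\bigmeet}{\bigwedge}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Cone}{Cone}

\title{Sortable elements and a positive expansion of inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F55}

\begin{document}

\begin{abstract}
Reading and Speyer showed that every element $w$ of a Coxeter group lies above a greatest $c$-sortable element $\pidown^c(w)$, described the fibers of $\pidown^c$ by simplicial cones, and determined how sortable elements change under reflection functors.
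We give a short proof of these results in their full generality.
It rests on an explicit formula writing each inversion of a sortable element as a nonnegative combination of the outward normals of its cone.
The description of the fibers follows at once, and the other results, along with the lattice-theoretic properties of $\pidown^c$, are deduced from it.
We need no reflection subgroups, no rank two analysis and no characterization of sortability by alignment.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sortable elements were introduced by Reading \cite{sortable,sort_camb} to relate clusters, noncrossing partitions and Cambrian lattices in finite Coxeter groups.
Reading and Speyer \cite{typefree} extended the theory, with uniform proofs, to all Coxeter groups of finite rank.
Their fundamental theorems come at the end of a long development, and they observe that much of the theory would follow if such theorems could be established at the outset.
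The purpose of this paper is to reach them directly.

\subsection{Summary of results}
Let $(W,S)$ be a Coxeter system of finite rank $n$, partially ordered by the right weak order.
Our notation for roots, inversions and parabolic subgroups is recalled in Section~\ref{conv sec}.
Let $c=s_1\cdots s_n$ be a Coxeter element.
An element is \newword{$c$-sortable} if it has a reduced word $z_1\cdots z_k$ in which each $z_i$ is a subword of $s_1\cdots s_n$ and each letter of $z_{i+1}$ occurs in $z_i$.

Let $s$ be \newword{initial} in $c$, that is, the first letter of a reduced word for $c$, and put $\br{s}=S\setminus\set{s}$.
For $w\in W$ and for $c$-sortable $v$, the element $\pidown^c(w)$ and the set of roots $C_c(v)$ are defined recursively by
\begin{equation}\label{recursion}
\begin{aligned}
\pidown^c(w)&=\begin{cases}s\,\pidown^{scs}(sw)&\text{if }w\ge s,\\ \pidown^{sc}(w_\br{s})&\text{if }w\not\ge s,\end{cases}\\
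C_c(v)&=\begin{cases}s\,C_{scs}(sv)&\text{if }v\ge s,\\ C_{sc}(v)\cup\set{\alpha_s}&\text{if }v\not\ge s.\end{cases}
\end{aligned}
\end{equation}
Here $sc$ is a Coxeter element of $W_\br{s}$, and in rank zero the values are $e$ and $\emptyset$.
Let $\Cone_c(v)$ be the set of linear functionals that are nonnegative on $C_c(v)$, and let $D$ be the set of those that are nonnegative on the simple roots.

We prove the following three results of Reading and Speyer.
In \cite{typefree} they are Theorems~6.3 and~6.4, Theorem~6.1 with Corollary~6.2, and Theorem~7.4.

\begin{theorem}\label{fibers}
For $v$ $c$-sortable and $w\in W$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\pidown^c(w)=v$.
\item[(ii)] $wD\subseteq\Cone_c(v)$.
\item[(iii)] $\inv(w)$ contains every cover root of $v$ and no positive root of $C_c(v)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{monotone}
The map $\pidown^c$ preserves the weak order, and $\pidown^c(w)$ is the greatest $c$-sortable element below $w$.
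\end{theorem}

\begin{theorem}\label{reflect}
Let $s$ be initial in $c$.
Sending $v$ to $sv$ when $v\ge s$, and to $s\join v$ otherwise, maps the $c$-sortable elements $v$ for which $s\join v$ exists bijectively onto the $scs$-sortable elements.
The inverse sends $x$ to $sx$ when $x\not\ge s$, and to $x_\br{s}$ otherwise.
\end{theorem}

The proofs use only textbook facts about roots and the weak order.
With one further fact about the weak order, quoted in Section~\ref{lattice sec}, we also recover \cite[Theorems~7.1 and~7.3]{typefree}: sortable elements are closed under meets and joins, and $\pidown^c$ preserves both operations.

The idea is as follows.
Computing $\pidown^c(w)$ amounts to testing the signs of a sequence of roots.
The fiber over $v$ is therefore defined by $\ell(v)+n$ inequalities, one for each inversion of $v$ and one for each root in $C_c(v)$.
We show in Proposition~\ref{key} that the first $\ell(v)$ inequalities are nonnegative linear combinations of the last $n$, with coefficients given by the Euler form.

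\subsection{Relation to earlier work}
In \cite{typefree}, a partial form of Theorem~\ref{fibers} is used in a nested induction that proves Theorem~\ref{monotone}, which is then used to complete Theorem~\ref{fibers}.
Theorem~\ref{reflect} and the lattice properties draw in addition on characterizations of sortable elements by their reflection sequences and by alignment.
These arguments involve a skew-symmetric form, the Deodhar--Dyer theorem on reflection subgroups, and Pilkington's rank two criterion for inversion sets.
Here Theorem~\ref{fibers} comes first, and none of these ingredients is needed.

Several ideas are taken from earlier papers, although we prove what we use.
The Euler form and Lemma~\ref{invariance} come from \cite[Section~3]{typefree}, and parts (i) and (ii) of Lemma~\ref{signs} are close to the easier half of \cite[Proposition~3.11]{typefree} and to \cite[Lemma~5.9]{typefree}.
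The roots $\tau_r$ below are those of Reading's map from sortable elements to clusters \cite{sortable}.
For integer Cartan matrices, Reading and Speyer showed that the Euler form turns these roots into the basis dual to $C_c(v)$, up to scaling \cite[Section~5]{frameworks}.
That is the closest antecedent of our argument, but \cite{frameworks} quotes Theorem~\ref{fibers} and uses the dual basis to compute $\mathbf{g}$-vectors.
Our contribution is to evaluate this basis on inversions at the very start, and to derive the theorems from the resulting signs.
The commutation argument in Proposition~\ref{walls}, the case division in the proof of Theorem~\ref{monotone}, the reduction of Theorem~\ref{reflect} to two propositions, and the inductions in Section~\ref{lattice sec} are adapted from \cite{sort_camb,typefree}.

When $W$ is the Weyl group of a quiver, sortable elements correspond to finite torsion-free classes of representations \cite{AIRT,IT,Thomas}, and our coefficients should be thought of as dimensions of Hom spaces.
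We make no use of this correspondence.

\section{Coxeter groups and sortable elements}\label{conv sec}

In this section we fix notation and then rewrite the recursion \eqref{recursion} as a sequence of sign tests.

\subsection{Roots and the weak order}
Let $V$ be a real vector space with basis $\set{\alpha_s:s\in S}$.
Let $K$ be a symmetric bilinear form on $V$ such that $K(\alpha_s,\alpha_t)$ equals $-2\cos(\pi/m)$ when $st$ has finite order $m$, and is at most $-2$ otherwise.
The group $W$ acts on $V$ by $sy=y-K(\alpha_s,y)\alpha_s$, preserving $K$.
The symmetrizable Cartan matrices allowed in \cite{typefree} all reduce to this form on rescaling the simple roots by positive numbers, which changes none of the cones.

Every root $\beta=w\alpha_s$ is either a nonnegative or a nonpositive combination of simple roots, and we write $\beta>0$ or $\beta<0$ accordingly.
Thus the functionals in $wD$ are all nonnegative on $\beta$ if and only if $w^{-1}\beta>0$.
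Each $s\in S$ permutes the positive roots other than $\alpha_s$.
We write $[y:\alpha_s]$ for the coefficient of $\alpha_s$ in $y\in V$.
The set of \newword{inversions} of $w$ is $\inv(w)=\set{\beta>0:w^{-1}\beta<0}$, and the set of \newword{cover roots} is $\cov(w)=\set{-w\alpha_s:s\in S,\ w\alpha_s<0}$.

We use the following standard facts freely; see \cite[Chapters~2--4]{BB}.
\begin{enumerate}
\item[(W1)] The conditions $x\le y$, $\inv(x)\subseteq\inv(y)$ and $\ell(y)=\ell(x)+\ell(x^{-1}y)$ are equivalent.
We have $\ell(us)>\ell(u)$ if and only if $u\alpha_s>0$, and then $\inv(us)$ is the disjoint union of $\inv(u)$ and $\set{u\alpha_s}$.
The elements covered by $w$ are thus obtained by deleting one cover root from $\inv(w)$, or equivalently by multiplying $w$ on the left by the reflection in that root.
\item[(W2)] Every nonempty set has a meet, and every set with an upper bound has a join.
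Hence an upper bound $z$ of $A$ equals $\bigjoin A$ if and only if each cover root of $z$ is an inversion of some element of $A$.
\item[(W3)] Left multiplication by $s$ is a poset isomorphism from $\set{w:w\ge s}$ to the order ideal $\set{w:w\not\ge s}$.
\item[(W4)] For $J\subseteq S$, the subgroup $W_J$ generated by $J$ is an order ideal.
There is a greatest element $w_J$ of $W_J$ below $w$, and $\inv(w_J)=\inv(w)\cap V_J$, where $V_J$ is the span of $\set{\alpha_s:s\in J}$.
\end{enumerate}

\subsection{The scan}
Regard $c$ as the word $s_1\cdots s_n$.
For $s=s_1$, regard $sc$ and $scs$ as the words $s_2\cdots s_n$ and $s_2\cdots s_ns_1$.
The \newword{$c$-scan} of $w\in W$ is the following procedure.
Its state is a pair $(u,d)$ consisting of an element and a word, initially $(e,c)$.
As long as $d$ is nonempty, let $s$ be its first letter and \newword{test} the root $\rho=u\alpha_s$:
\begin{itemize}
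\item If $w^{-1}\rho<0$, replace $u$ by $us$ and move $s$ to the end of $d$.
We say that the letter $s$ and the root $\rho$ are \newword{taken}.
\item If $w^{-1}\rho>0$, delete $s$ from $d$.
We say that $s$ and $\rho$ are \newword{skipped}.
\end{itemize}
The letter $s$ is taken exactly when $\ell(su^{-1}w)<\ell(u^{-1}w)$.
After $k$ letters have been taken, therefore, $\ell(u^{-1}w)=\ell(w)-k$.
It follows that the taken letters form a reduced word, that $u\le w$ throughout, and that the scan halts.
Each $r\in S$ is skipped exactly once, and we write $\gamma_r$ for the root tested at that step.

\begin{lemma}\label{scan}
Let $v$ be the final value of $u$ in the $c$-scan of $w$.
\begin{enumerate}
\item[(i)] The element $v$ is $c$-sortable and $v\le w$.
The taken roots are the inversions of $v$, each occurring once.
\item[(ii)] If $w$ is $c$-sortable then $v=w$.
In any case, $v$ and $w$ have the same scan.
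\item[(iii)] $v=\pidown^c(w)$ and $C_c(v)=\set{\gamma_r:r\in S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_i$ consist of the letters taken on the $i$th pass through the surviving letters.
Then $z_1z_2\cdots$ is a word as in the definition of sortability, and (i) follows.
Conversely, suppose an element has such a word.
Its scan takes exactly the letters of this word, because at each step the unread part of the word either begins with the letter being tested or omits it altogether.
This proves (ii).

For (iii), let $s=s_1$.
If $w\ge s$, then $s$ is taken, and what remains is the $scs$-scan of $sw$ with all elements and roots multiplied by $s$.
If $w\not\ge s$, then $\gamma_s=\alpha_s$.
All later tested roots lie in $V_\br{s}$, so by (W4) what remains is the $sc$-scan of $w_\br{s}$.
This is the recursion \eqref{recursion}.
\end{proof}

Exchanging adjacent commuting letters of $c$ merely exchanges some consecutive tests, without affecting their roots or outcomes.
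So $\pidown^c$ and $C_c$ depend only on the element $c$, and \eqref{recursion} holds for every initial $s$.
The root $\gamma_r=u\alpha_r$ is positive exactly when $\ell(ur)>\ell(u)$; these are the \emph{unforced skips} of \cite{typefree}.

By Lemma~\ref{scan}, the $c$-sortable elements are the fixed points of $\pidown^c$.
Thus, for $s$ initial, an element $v\ge s$ is $c$-sortable if and only if $sv$ is $scs$-sortable, while a $c$-sortable element $v\not\ge s$ lies in $W_\br{s}$.
For elements of $W_\br{s}$, the definitions of $c$-, $sc$- and $scs$-sortability agree.
The lemma also shows that, for $c$-sortable $v$,
\begin{equation}\label{tests}
\pidown^c(w)=v\iff
\begin{cases}
w^{-1}\beta<0&\text{for all }\beta\in\inv(v),\text{ and}\\
w^{-1}\gamma>0&\text{for all }\gamma\in C_c(v).
\end{cases}
\end{equation}

\section{The Euler form and the expansion of inversions}

Let $d$ be a word listing the elements of some $J\subseteq S$ once each.
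The \newword{Euler form} $E_d$ is the bilinear form on $V_J$ with
\[E_d(\alpha_s,\alpha_t)=\begin{cases}
0&\text{if $s$ precedes $t$ in $d$},\\
1&\text{if }s=t,\\
K(\alpha_s,\alpha_t)&\text{if $s$ follows $t$ in $d$}.
\end{cases}\]
Fix a $c$-sortable element $v$ and consider its scan.
If the letter $r$ is taken at least once, let $\tau_r$ be the root tested on the last such occasion.
Define linear functionals on $V$ by
\[\lambda_r(y)=\begin{cases}
-E_c(y,\tau_r)&\text{if $r$ is taken at least once},\\
[y:\alpha_r]&\text{if $r$ is never taken}.
\end{cases}\]
The goal of this section is the following proposition.

\begin{prop}\label{key}
The roots $\gamma_r$ form a basis of $V$, with dual basis $(\lambda_r)_{r\in S}$.
Every $\beta\in\inv(v)$ satisfies
\[\beta=\sum_{r\in S}\lambda_r(\beta)\,\gamma_r\qquad\text{with }\lambda_r(\beta)\le0\text{ for all }r.\]
\end{prop}

We prepare with two lemmas.
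The definition gives $E_d(x,y)+E_d(y,x)=K(x,y)$.
Since $[sy:\alpha_s]=[y:\alpha_s]-K(\alpha_s,y)$, it also gives
\begin{align}
E_d(\alpha_s,y)&=[y:\alpha_s],& E_d(y,\alpha_s)&=-[sy:\alpha_s]&&\text{if $s$ is first in $d$},\label{first}\\
E_d(y,\alpha_s)&=[y:\alpha_s],& E_d(\alpha_s,y)&=-[sy:\alpha_s]&&\text{if $s$ is last in $d$}.\label{last}
\end{align}

\begin{lemma}\label{invariance}
Let $(u,d)$ be a state of a $c$-scan and let $J$ be the set of letters of $d$.
Then $E_c(ux,uy)=E_d(x,y)$ for all $x,y\in V_J$.
\end{lemma}

\begin{proof}
Deleting a letter from $d$ restricts the Euler form.
So it suffices to show that $E_d(sx,sy)=E_{d'}(x,y)$, where $d'$ is obtained by moving the first letter $s$ of $d$ to the end.
For $y=\alpha_s$, both sides equal $[x:\alpha_s]$ by \eqref{first} and \eqref{last}.
The case $x=\alpha_s$ follows, since both sides have symmetrization $K$.
Finally, for $x,y\in V_{J\setminus\set{s}}$, put $a=K(\alpha_s,x)$ and $b=K(\alpha_s,y)$.
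Then
\[E_d(x-a\alpha_s,\,y-b\alpha_s)=E_d(x,y)-0-ab+ab=E_{d'}(x,y).\qedhere\]
\end{proof}

\begin{lemma}\label{signs}
Suppose a $c$-scan tests $\rho$ with the letter $s$, and at a later step tests $\rho'$ with the letter $t$.
\begin{enumerate}
\item[(i)] If $\rho'$ is taken, then $E_c(\rho,\rho')\ge0\ge E_c(\rho',\rho)$.
\item[(ii)] If $\rho$ is skipped, then $E_c(\rho,\rho')=0$.
\item[(iii)] If $\rho=\tau_s$, then $E_c(\rho',\rho)=-\delta_{st}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,d)$ be the state in which $\rho=u\alpha_s$ is tested.
Then $\rho'=ux\alpha_t$, where $x$ is the product of the letters taken from this step up to, but not including, the test of $\rho'$.
These letters and $t$ all occur in $d$, so Lemma~\ref{invariance} and \eqref{first} give
\[E_c(\rho,\rho')=[x\alpha_t:\alpha_s],\qquad E_c(\rho',\rho)=-[sx\alpha_t:\alpha_s].\]
In (i), $x\alpha_t$ is positive because the taken letters form a reduced word.
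A taken root is tested only once, so $\rho'\ne\rho$.
Hence $x\alpha_t\ne\alpha_s$, and $sx\alpha_t$ is positive too.
In (ii), $x\in W_\br{s}$ and $t\ne s$, so $x\alpha_t\in V_\br{s}$.
In (iii), $sx$ lies in $W_\br{s}$, whose elements do not change the coefficient of $\alpha_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We must show that $\lambda_r(\gamma_q)=\delta_{qr}$ and that $\lambda_r\le0$ on the taken roots.
If $r$ is never taken, then $u\in W_\br{r}$ throughout the scan, so $\lambda_r(u\alpha_q)=\delta_{qr}$, and both claims follow.

Otherwise, compare each test with the test of $\tau_r$.
Before it, $\lambda_r$ is nonpositive on taken roots by Lemma~\ref{signs}(i), and zero on skipped roots by Lemma~\ref{signs}(ii).
Next, $\lambda_r(\tau_r)=-\frac12K(\tau_r,\tau_r)=-1$.
Afterwards the letter $r$ is tested just once, when it is skipped.
By Lemma~\ref{signs}(iii), $\lambda_r$ is $1$ on $\gamma_r$ and zero on all other later roots.
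\end{proof}

\begin{example}
As in \cite[Example~5.5]{typefree}, let $W$ have type $\widetilde A_2$, with $c=pqr$ and $v=pqrpr$.
In simple root coordinates, $\gamma_p=-(2,1,1)$, $\gamma_q=(3,2,2)$ and $\gamma_r=-(0,1,0)$.
The inversions of $v$ are $(1,0,0)$, $(1,1,0)$, $(2,1,1)$, $(2,2,1)$ and $(0,1,0)$.
Their negatives are, respectively,
\[2\gamma_p+\gamma_q,\qquad 2\gamma_p+\gamma_q+\gamma_r,\qquad\gamma_p,\qquad\gamma_p+\gamma_r,\qquad\gamma_r.\]
\end{example}

\section{The fibers of $\pidown^c$}

In this section we prove Theorems~\ref{fibers} and~\ref{monotone}.
Let $v$ be $c$-sortable.
If $w^{-1}$ sends every root of $C_c(v)$ to a positive root, then by Proposition~\ref{key} it sends every inversion of $v$ to a negative root.
Thus \eqref{tests} reduces to
\begin{equation}\label{fiber eq}
\pidown^c(w)=v\iff w^{-1}\gamma>0\text{ for all }\gamma\in C_c(v).
\end{equation}
This is the equivalence of (i) and (ii) in Theorem~\ref{fibers}.
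To obtain (iii), we identify the negative roots in $C_c(v)$.

\begin{prop}\label{walls}
Let $v$ be $c$-sortable.
\begin{enumerate}
\item[(i)] A positive root $\beta$ lies in $\cov(v)$ if and only if $-\beta\in C_c(v)$.
\item[(ii)] If $\inv(y)=\inv(x)\cup\set{\beta}$ and $\pidown^c(x)\ne\pidown^c(y)=v$, then $\beta\in\cov(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\beta>0$ and $-\beta=\gamma_r=u\alpha_r$, skipped in the state $(u,d)$.
Then $\beta\in\inv(u)$, so $\beta$ was taken earlier.
Let $\rho$ be any root taken after this skip.
Lemma~\ref{signs}(i), applied to both $\beta$ and $\gamma_r=-\beta$, gives $E_c(\rho,\gamma_r)=0$.
Lemma~\ref{signs}(ii) gives $E_c(\gamma_r,\rho)=0$.
Hence $K(\rho,\gamma_r)=0$, and the reflection in $\rho$ fixes $\gamma_r$.
Since $v$ is obtained from $u$ by multiplying on the left by these reflections, $v\alpha_r=\gamma_r$.
Therefore $\beta\in\cov(v)$.

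In (ii), \eqref{fiber eq} provides $\gamma\in C_c(v)$ with $x^{-1}\gamma<0$ and $y^{-1}\gamma>0$.
The only root with these properties is $-\beta$, so $\beta\in\cov(v)$ by the previous paragraph.
The same argument, with $y=v$ and $x$ covered by $v$, shows that $-\beta\in C_c(v)$ for every $\beta\in\cov(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibers}]
Condition (ii) restates the right side of \eqref{fiber eq}.
By Proposition~\ref{walls}(i), so does condition (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
We show that $x\le y$ implies $\pidown^c(x)\le\pidown^c(y)$, for all $W$ and $c$ at once, by induction on $|S|+\ell(y)$.
We may assume that $y$ covers $x$.
Let $s$ be initial in $c$.
If both of $x,y$ lie above $s$, or neither does, the claim follows by induction from \eqref{recursion}, using (W3) or (W4).

Otherwise $\inv(y)=\inv(x)\cup\set{\alpha_s}$ and $x=sy$.
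Put $p=\pidown^c(x)$ and $v=\pidown^c(y)$.
Then $p\in W_\br{s}$ and $v\ge s$, so $\alpha_s\in\cov(v)$ by Proposition~\ref{walls}(ii), and thus $sv<v$.
Since $p$ is $scs$-sortable and $p\le x$, induction gives
\[p=\pidown^{scs}(p)\le\pidown^{scs}(x)=sv<v.\]

For the second assertion, $\pidown^c(w)$ is $c$-sortable and lies below $w$, and any $c$-sortable $p\le w$ satisfies $p=\pidown^c(p)\le\pidown^c(w)$.
\end{proof}

\begin{cor}\label{joins}
If a set of $c$-sortable elements has a join $z$, then $z$ is $c$-sortable.
\end{cor}

\begin{proof}
By Theorem~\ref{monotone}, $\pidown^c(z)$ is also an upper bound of the set, and $\pidown^c(z)\le z$.
\end{proof}

\section{Changing the Coxeter element}

Theorem~\ref{reflect} follows from the next two propositions, each of which is an application of the dual basis.
(Cf.\ \cite[Propositions~3.13 and~5.3]{typefree}.)

\begin{prop}\label{parabolic}
If $v$ is $c$-sortable and $J\subseteq S$, then $v_J$ is $c$-sortable.
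\end{prop}

\begin{prop}\label{final}
Let $s$ be the last letter of $c$, let $v\ge s$ be $c$-sortable, and let $p\in W_\br{s}$.
Then $v=s\join p$ if and only if $p=v_\br{s}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{parabolic}]
We use induction on $\ell(v)$, the case $v=e$ being trivial.
Let $\beta$ be the last root taken in the scan of $v$, and let $u$ be the product of the letters taken before it.
Then $u$ is $c$-sortable by definition, so $p=u_J$ is $c$-sortable by induction.
If $\beta\notin V_J$, then $v_J=p$.
Otherwise $\inv(v_J)=\inv(p)\cup\set{\beta}$, so by Theorem~\ref{monotone}, $\pidown^c(v_J)$ is either $p$ or $v_J$.

Every $\tau\in\inv(p)$ is taken before $\beta$ in the scan of $v$, so $E_c(\beta,\tau)\le0$ by Lemma~\ref{signs}(i).
As $\beta$ is also positive, all the functionals $\lambda_r$ associated to $p$ are nonnegative on $\beta$.
That is, $\beta$ is a nonnegative combination of $C_c(p)$.
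Since $(v_J)^{-1}\beta<0$, we conclude from \eqref{fiber eq} that $\pidown^c(v_J)\ne p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{final}]
Use the notation of Proposition~\ref{key} for $v$.
As $\alpha_s\in\inv(v)$, we have $\lambda_q(\alpha_s)\le0$ for all $q$.
On the other hand, $\lambda_q(\alpha_s)\ge0$ if $q$ is never taken, and \eqref{last} gives $\lambda_q(\alpha_s)=[s\tau_q:\alpha_s]\ge0$ if $\tau_q\ne\alpha_s$.
In both cases, then, $\lambda_q(\alpha_s)=0$.
Since $\alpha_s\ne0$, there is a letter $r$, necessarily unique, with $\tau_r=\alpha_s$.
By \eqref{last}, $\lambda_r(y)=-[y:\alpha_s]$ for all $y$.
Therefore
\[\gamma_r=-\alpha_s\qquad\text{and}\qquad\gamma_q\in\ker\lambda_r=V_\br{s}\quad\text{for }q\ne r.\]
By Proposition~\ref{walls}(i), each cover root of $v$ is $\alpha_s$ or lies in $V_\br{s}$.
So $v=s\join v_\br{s}$ by (W2).

Conversely, suppose $v=s\join p$, so that $p\le v_\br{s}$.
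Let $q\ne r$.
If $\gamma_q>0$, then $\gamma_q$ is not an inversion of $v$, and hence not an inversion of $p$.
If $\gamma_q<0$, then $-\gamma_q$ is a cover root of $v$ other than $\alpha_s$, and hence an inversion of $p$ by (W2).
Either way, $p^{-1}\gamma_q>0$.
By Proposition~\ref{key}, every $\beta\in\inv(v)\cap V_\br{s}$ is a nonpositive combination of the $\gamma_q$ with $q\ne r$, so $p^{-1}\beta<0$.
Thus $v_\br{s}\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reflect}]
As noted after Lemma~\ref{scan}, left multiplication by $s$ matches the $c$-sortable elements above $s$ with the $scs$-sortable elements not above $s$.
The remaining $c$-sortable elements are the $scs$-sortable elements $p$ of $W_\br{s}$.
If $s\join p$ exists, then it is $scs$-sortable by Corollary~\ref{joins}, and $(s\join p)_\br{s}=p$ by Proposition~\ref{final} applied to $scs$.
If $x\ge s$ is $scs$-sortable, then so is $x_\br{s}$ by Proposition~\ref{parabolic}, and $s\join x_\br{s}=x$ by Proposition~\ref{final}.
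\end{proof}

\section{The Cambrian semilattice}\label{lattice sec}

The three main theorems are now proved.
We finish by deducing the remaining lattice-theoretic statements.

\begin{theorem}\label{lattice}
Let $A$ be a nonempty subset of $W$.
\begin{enumerate}
\item[(i)] If all elements of $A$ are $c$-sortable, then so is $\bigmeet A$.
\item[(ii)] $\pidown^c(\bigmeet A)=\bigmeet\pidown^c(A)$.
\item[(iii)] If $A$ has an upper bound, then $\pidown^c(\bigjoin A)=\bigjoin\pidown^c(A)$.
\end{enumerate}
\end{theorem}

For (iii) only, we use a general property of the weak order due to Jedli\v{c}ka \cite[Lemma~4.5]{Jed}: if $A$ has an upper bound and $J\subseteq S$, then
\begin{equation}\label{jed}
\Bigl(\bigjoin A\Bigr)_J=\bigjoin_{a\in A}a_J.
\end{equation}

\begin{proof}
In rank zero there is nothing to prove, so let $s$ be initial in $c$.

For (i), use induction on $|S|+\min_{a\in A}\ell(a)$.
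If all elements of $A$ lie above $s$, then $\bigmeet A\ge s$, and $s\bigmeet A=\bigmeet sA$ is $scs$-sortable by induction.
Otherwise some element of $A$ lies in $W_\br{s}$, so $\bigmeet A=\bigmeet_{a\in A}a_\br{s}$ by (W4).
This is $sc$-sortable by Proposition~\ref{parabolic} and induction.

For (ii), both sides are $c$-sortable by (i).
By Theorem~\ref{monotone}, they lie above the same $c$-sortable elements, namely those that are lower bounds of $A$.
Hence they are equal.

For (iii), we first show that whenever $z=s\join y$ exists,
\begin{equation}\label{special}
\pidown^c(s\join y)=s\join\pidown^c(y).
\end{equation}
This is clear if $y\ge s$, so assume $y\not\ge s$ and put $v=\pidown^c(z)$.
Theorem~\ref{monotone} gives $v\ge s\join\pidown^c(y)$.
A saturated chain from $y$ to $z$ acquires the inversion $\alpha_s$ at some step, and this must be the last step because $z=s\join y$.
So $z$ covers $sz$, and $\pidown^c(sz)\not\ge s$.
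Proposition~\ref{walls}(ii) now shows that $v$ covers $sv$.
Therefore $v=s\join sv$, which is $scs$-sortable by Corollary~\ref{joins}, and Proposition~\ref{final} gives $v=s\join v_\br{s}$.
The element $v_\br{s}$ is $c$-sortable by Proposition~\ref{parabolic}, and $v_\br{s}\le z_\br{s}=y_\br{s}\le y$ by \eqref{jed}.
Hence $v_\br{s}\le\pidown^c(y)$, which proves \eqref{special}.

Now use induction on $|S|+\ell(\bigjoin A)$.
If no element of $A$ lies above $s$, then neither does $\bigjoin A$, by \eqref{jed} with $J=\set{s}$.
The claim then follows by induction from \eqref{recursion} and \eqref{jed} with $J=\br{s}$.
If some element of $A$ lies above $s$, then by \eqref{special}, replacing each $a\in A$ by $s\join a$ changes neither side of (iii).
After this replacement all elements of $A$ lie above $s$, and the claim follows by induction from \eqref{recursion} and (W3).
\end{proof}

\end{document}
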